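\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\AlmostEmbed}{\textsc{AlmostEmbed}}

\begin{document}

\title{Deciding whether a 2-complex almost embeds in 3-space:\\ An undecidable problem on singular disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the following problem is undecidable. Given a finite 2-dimensional triangulation, in which parallel edges are allowed, decide whether it can be mapped to $\R^3$ so that disjoint cells have disjoint images. The result holds already for simply connected complexes with twelve vertices. In contrast, embeddability in $\R^3$ is decidable, and takes polynomial time for simply connected complexes. Equivalently, no algorithm decides whether a graph can be placed in $\R^3$ so that prescribed cycles become contractible in the complement of the subgraphs that they miss. The proof is a reduction from Hilbert's tenth problem over the integers. Intrinsic linking controls linking numbers only modulo two, and we recover exact integer arithmetic from the pro-$q$ completions of the fundamental group of a graph complement.
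\end{abstract}

\section{Introduction}

Questions about singular disks in 3-manifolds are usually answered by making the disks embedded. This is what Dehn's Lemma and the Loop Theorem \cite{Pap} are for. Colin de Verdi\`ere and Parsa \cite{CP} turned their proof into an algorithm that decides whether a curve on the boundary of a 3-manifold is contractible, and this problem was later placed in NP \cite{CLMP}. Much earlier, Waldhausen \cite{Wal} had decided contractibility of arbitrary curves in a class of 3-manifolds that includes the exteriors of connected graphs in the 3-sphere.

These results concern one disk with a given boundary. Suppose now that we want many disks, attached along cycles of a graph, and that the position of the graph in $\R^3$ is also to be found. If the disks must be embedded, with interiors disjoint from each other and from the graph, this is the embedding problem for 2-complexes. It is decidable, by a theorem of Matou\v{s}ek, Sedgwick, Tancer, and Wagner \cite{MSTW}. If the disks may be singular, and only have to avoid the cells that they do not touch, this is the \emph{almost embedding} problem. The case of one disk suggests that the second problem might be reduced to the first. We show that it cannot be solved at all.

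\subsection{Our result}

A \emphdef{2-complex} is a finite graph, without loops but possibly with parallel edges, together with finitely many triangles, each attached along a cycle of length three. Its \emphdef{cells} are its vertices, edges, and triangles, taken as closed sets. A continuous map from a 2-complex to $\R^3$ is an \emphdef{almost embedding} if any two disjoint cells have disjoint images. We study the following problem.

\medskip\noindent
\AlmostEmbed:\\
\textsc{Input}: A 2-complex $K$.\\
\textsc{Question}: Does $K$ have an almost embedding in $\R^3$?

\begin{Theorem}\label{T:main}
\AlmostEmbed{} is undecidable. It remains so when $K$ is simply connected, has twelve vertices, and has a vertex that belongs to all its triangles.
\end{Theorem}

Embeddability does not depend on the triangulation, so the algorithm of \cite{MSTW} applies to all our 2-complexes. For simply connected ones, embeddability is even decidable in polynomial time, by the work of Carmesin \cite{Car} and of Fulek and T\'oth \cite{FT}. Thus, on the same inputs, allowing the disks to be singular changes a polynomial problem into an undecidable one.

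The last section contains four consequences. Parallel edges can be avoided if faces may have up to six sides (Theorem~\ref{T:polygons}). For simplicial complexes, the problem is undecidable if the pairs of simplices to be kept apart are listed in the input (Theorem~\ref{T:list}). The target $\R^3$ can be replaced with any closed 3-manifold (Theorem~\ref{T:target}). Finally, the size of the simplest almost embedding has no computable bound (Theorem~\ref{T:size}).

One case is not settled here. Almost embeddability depends on the cell structure, and our construction needs parallel edges. We do not know whether \AlmostEmbed{} is decidable when $K$ is required to be a simplicial complex.

\subsection{Related work}

\paragraph{Almost embeddings.}
For simplicial $k$-complexes in $\R^d$ with $2d\ge 3k+3$, almost embeddability is equivalent to embeddability \cite{Web}, and is decidable \cite{CKV}. Skopenkov and Tancer \cite{ST} proved that it is NP-hard when $d=3k/2+1$ and $k\geq2$; see also Alkin \cite{Alk}. Alkin, Miroshnikov, and Skopenkov \cite[Problem~11.6]{AMS} ask for which $k$ and $d$ there is an algorithm. Our way of forcing two cycles to be linked, by a complete complex with one face missing, comes from Segal and Spie\.z \cite{SS} and from Freedman, Krushkal, and Teichner \cite{FKT}. The latter paper also introduced the use of Stallings's theorem to analyze the complement of such a complex.

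\paragraph{Hilbert's tenth problem and linking numbers.}
Filakovsk\'y, Wagner, and Zhechev \cite{FWZ} proposed a reduction from Hilbert's tenth problem to embeddability in high dimensions; see the discussion in \cite[Section~3]{Sk}. A difficulty in reductions of this kind is that one would like a linking number to equal $\pm1$, whereas intrinsic linking only makes it odd. Every odd value does occur, as Karasev and Skopenkov \cite{KS} showed. We face the same difficulty: the quantities that encode our unknowns are ratios of linking numbers, and so are a priori only rational. Proposition~\ref{P:roots} shows how to force these ratios to be integers, whatever the odd values are.

\paragraph{Equations in free groups.}
Word equations with constraints on the number of occurrences of each letter are undecidable, as shown by B\"uchi and Senger \cite{BS}. Ciobanu and Garreta \cite{CGa} proved analogous results for groups. We take from these papers the encoding of a product $\xi\eta$ by the word $(ab^\eta)^\xi$. In our setting, neither the group nor its generators are given, since they depend on the unknown embedding. Lemma~\ref{L:fermat} is a pro-$q$ analogue of a case of a theorem of Lyndon and Sch\"utzenberger \cite{LS}.

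\paragraph{Drawings with forbidden crossings.}
In the plane, one can decide whether a graph has a drawing in which listed pairs of edges do not cross. This problem, which underlies the recognition of string graphs, is in NP \cite{SSS}. Theorem~\ref{T:list} shows that its analogue for 2-complexes in $\R^3$ is undecidable.

\subsection{Outline}

Section~\ref{S:prelim} lists the results that we use. Section~\ref{S:curves} restates the problem in terms of contractible curves. Section~\ref{S:roots} studies commuting elements in the group of a graph complement, and Section~\ref{S:arith} uses them to encode arithmetic. We build the complex in Section~\ref{S:complex} and prove Theorem~\ref{T:main} in Section~\ref{S:proof}. Section~\ref{S:ext} gives the extensions.

\section{Preliminaries and Notations}\label{S:prelim}

\subsection{Diophantine systems}

A \emphdef{Diophantine system} is a finite list of equations, in integer unknowns, of the three forms
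\[
\xi=1,\qquad \xi+\eta=\zeta,\qquad \xi\eta=\zeta .
\]
Every polynomial equation over $\Z$ can be rewritten in this way by naming its subexpressions. The negative solution of Hilbert's tenth problem therefore reads as follows.

\begin{Theorem}[Matiyasevich \cite{Mat}]\label{T:H10}
No algorithm decides whether a Diophantine system has a solution in integers.
\end{Theorem}

\subsection{Graphs in space}

Embeddings of graphs are piecewise linear (PL). Paths are concatenated from left to right, and $\simeq$ denotes homotopy with fixed endpoints. If $G$ is a graph and $S$ is a set of vertices, $G-S$ is the subgraph induced by the other vertices; we write $G-p$ for $G-\{p\}$. The complement of an embedded graph $H$ is written $\R^3\setminus H$. Removing in addition finitely many points, or pendant edges of $H$, does not change its fundamental group.

\begin{Theorem}[Conway and Gordon \cite{CGo}, Sachs \cite{Sac}]\label{T:K6}
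In every embedding of $K_6$ in $\R^3$, the sum of the linking numbers of the ten pairs of disjoint cycles is odd.
\end{Theorem}

\subsection{Pro-$q$ groups}

Let $q$ be a prime, $\F_q$ the field with $q$ elements, and $\Z_q$ the ring of $q$-adic integers. In a pro-$q$ group, generation and abelianization are understood in the topological sense. The following facts are standard; see Serre \cite[Section~I.4]{Ser}.

\begin{Fact}\label{F:free}
Every closed subgroup of a free pro-$q$ group is a free pro-$q$ group. The free pro-$q$ group of finite rank $n$ has abelianization $\Z_q^n$, and any $n$ elements that generate this abelianization form a basis of the group. It is abelian only if $n\le1$.
\end{Fact}

\begin{Theorem}[Stallings \cite{Sta}]\label{T:stallings}
If a homomorphism between finitely generated groups induces an isomorphism on $H_1(\,\cdot\,;\F_q)$ and a surjection on $H_2(\,\cdot\,;\F_q)$, then it induces an isomorphism of pro-$q$ completions.
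\end{Theorem}

\section{From Almost Embeddings to Contractible Curves}\label{S:curves}

Let $K$ be a 2-complex with 1-skeleton $G$. The \emphdef{obstacle} of a triangle $\sigma$ is the subgraph $G_\sigma$ induced by the vertices not in $\sigma$. An embedding of $G$ in $\R^3$ is \emphdef{admissible} if, for every triangle $\sigma$, the boundary of $\sigma$ is contractible in $\R^3\setminus G_\sigma$.

\begin{Lemma}\label{L:admissible}
Assume that some vertex belongs to all the triangles of $K$. Then $K$ almost embeds in $\R^3$ if and only if $G$ has an admissible embedding.
\end{Lemma}
\begin{proof}
Under an almost embedding, the images of disjoint cells are at positive distance, so any close enough map is again an almost embedding. Take a close PL map in general position. It embeds $G$, and maps each triangle $\sigma$ into the complement of $G_\sigma$. Hence this embedding of $G$ is admissible.

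Conversely, extend an admissible embedding to each triangle $\sigma$ by a contraction of its boundary in $\R^3\setminus G_\sigma$. No two triangles are disjoint. So a pair of disjoint cells consists either of two cells of $G$, or of a triangle $\sigma$ and a cell of $G_\sigma$. In both cases the images are disjoint.
\end{proof}

\section{Roots in the Complement of a Graph}\label{S:roots}

In this section, $O$ is a graph embedded in $\R^3$ that consists of two oriented cycles $A$ and $B$ with exactly one point in common. They may be knotted and entangled in any way. Let $\pi=\pi_1(\R^3\setminus O)$. Let $\alpha,\beta\colon\pi\to\Z$ be the linking numbers with $A$ and with $B$, and let $h=(\alpha,\beta)\colon\pi\to\Z^2$.

\begin{Proposition}\label{P:roots}
The following hold in $\pi$.
\begin{enumerate}
\item If $x$ and $y$ commute, then $h(x)$ and $h(y)$ are linearly dependent.
\item Let $a,b\in\pi$ be such that $h(a)$ and $h(b)$ are linearly independent. Assume that $a'$ commutes with $a$, that $b'$ commutes with $b$, that $c'$ commutes with $ab$, and that $h(c')=h(a')+h(b')$. Then there is an \emph{integer} $\rho$ such that $h(a')=\rho\,h(a)$ and $h(b')=\rho\,h(b)$.
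\end{enumerate}
\end{Proposition}

We stress that $h(a)$ and $h(b)$ need not be primitive vectors. The proof needs two lemmas.

\begin{Lemma}\label{L:completion}
For every prime $q$, the pro-$q$ completion $\widehat\pi_q$ of $\pi$ is a free pro-$q$ group.
\end{Lemma}
\begin{proof}
Adding a point at infinity does not change $\pi$, so we work in $S^3$. Since $O$ is connected, Alexander duality gives $H_2(S^3\setminus O;\F_q)=0$. The second homology of a group is a quotient of that of any complex having it as fundamental group, so $H_2(\pi;\F_q)=0$. Alexander duality also shows that a meridian of $A$ and a meridian of $B$ form a basis of $H_1(\pi;\F_q)$. Now apply Theorem~\ref{T:stallings} to the homomorphism from the free group of rank two that sends its generators to these meridians.
\end{proof}

\begin{Lemma}\label{L:fermat}
Let $u$ and $v$ be elements of a free pro-$q$ group, and assume that some continuous homomorphism to $\Z_q^2$ sends them to linearly independent vectors. Then $u^qv^q$ is not a $q$-th power.
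\end{Lemma}
\begin{proof}
Assume that $u^qv^q=w^q$, and let $S$ be the closed subgroup generated by $u$, $v$, and $w$. By Fact~\ref{F:free}, $S$ is free, and its abelianization is torsion-free. So $w$ and $uv$ have the same image in this abelianization, which is therefore generated by $u$ and $v$. It has rank two by the independence assumption. Hence $u,v$ is a basis of $S$.

Consider the power series over $\F_q$ in two non-commuting variables $X$ and $Y$. Those with constant term $1$ form a pro-$q$ group. So there is a continuous homomorphism from $S$ to this group with $u\mapsto1+X$ and $v\mapsto1+Y$. The linear term of the image of an element depends only on its class in the abelianization. Thus $w$ maps to $1+X+Y$ plus terms of degree at least two. In characteristic $q$, it follows that
\[
w^q\mapsto 1+(X+Y)^q+(\text{terms of degree}>q),
\qquad
u^qv^q\mapsto(1+X^q)(1+Y^q).
\]
The monomial $X^{q-1}Y$ has coefficient $1$ in the first series and $0$ in the second, a contradiction.
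\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:roots}]
Let $q$ be a prime. The map $h$ extends to a continuous homomorphism $\widehat\pi_q\to\Z_q^2$. We use the same letter for an element of $\pi$ and for its image in $\widehat\pi_q$.

Let $x$ and $y$ commute. The closed subgroup of $\widehat\pi_q$ that they generate is abelian and, by Lemma~\ref{L:completion} and Fact~\ref{F:free}, free. It is therefore generated by one element $g$, and
\begin{equation}\label{E:cyclic}
x=g^m,\qquad y=g^{m'}\qquad\text{for some } m,m'\in\Z_q .
\end{equation}
So the determinant of $h(x)$ and $h(y)$ vanishes in $\Z_q$, and thus in $\Z$. This proves~(1).

We turn to~(2). By~(1), there are rational numbers $\rho_1,\rho_2,\rho_3$ with
\[
h(a')=\rho_1h(a),\qquad h(b')=\rho_2h(b),\qquad h(c')=\rho_3\bigl(h(a)+h(b)\bigr).
\]
Since $h(c')=h(a')+h(b')$, and $h(a)$ and $h(b)$ are independent, these three numbers are equal. Call their common value $\rho$.

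Assume that $\rho$ is not an integer, and let $q$ be a prime dividing its reduced denominator. Apply~\eqref{E:cyclic} to $x=a$ and $y=a'$. As $h(a)\ne0$, we have $m\neq0$ and $h(g)\ne0$, and so $m'=\rho m$. Since $m'$ is a $q$-adic integer, $q$ divides $m$. Hence $a=u^q$ for some $u\in\widehat\pi_q$. In the same way, $b=v^q$ and $ab=w^q$ for some $v,w\in\widehat\pi_q$. The vectors $h(u)=h(a)/q$ and $h(v)=h(b)/q$ are independent, and $u^qv^q=w^q$. This contradicts Lemma~\ref{L:fermat}.
\end{proof}

\section{Encoding Arithmetic by Curves}\label{S:arith}

A \emphdef{curve system} consists of a finite set of \emphdef{names}, three of which are called $e$, $a$, and $b$, and of finitely many constraints of the following types:
\begin{itemize}
\item \emphdef{products} $xy=z$, where $x,y,z$ are names;
\item \emphdef{$A$-comparisons} and \emphdef{$B$-comparisons}, each of which is a pair of names.
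\end{itemize}
Let $\pi$ be a group with two homomorphisms $\alpha,\beta\colon\pi\to\Z$. A \emphdef{solution} in $(\pi,\alpha,\beta)$ assigns an element $\bar x\in\pi$ to each name $x$, so that $\bar x\bar y=\bar z$ for each product $xy=z$, $\alpha(\bar x)=\alpha(\bar y)$ for each $A$-comparison $\{x,y\}$, and $\beta(\bar x)=\beta(\bar y)$ for each $B$-comparison $\{x,y\}$.

A curve system is \emphdef{normalized} if:
\begin{itemize}
\item[(N1)] it contains the products $xe=x$ and $ex=x$ for every name $x$;
\item[(N2)] it contains the $B$-comparison $\{a,e\}$ and the $A$-comparison $\{b,e\}$;
\item[(N3)] every name is joined to $e$ by a chain of comparisons.
\end{itemize}
A \emphdef{free solution} is a solution in the free group on two generators $\mathsf a$ and $\mathsf b$, where $\alpha$ and $\beta$ are the exponent sums of $\mathsf a$ and of $\mathsf b$, such that $\bar a=\mathsf a$ and $\bar b=\mathsf b$.

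\begin{Proposition}\label{P:arith}
From a Diophantine system $D$, we can compute a normalized curve system $\Sigma$ such that:
\begin{enumerate}
\item if $D$ has a solution, then $\Sigma$ has a free solution;
\item if, for some graph $O$ as in Section~\ref{S:roots}, $\Sigma$ has a solution in $(\pi,\alpha,\beta)$ with $\alpha(\bar a)\ne0$ and $\beta(\bar b)\ne0$, then $D$ has a solution.
\end{enumerate}
\end{Proposition}
\begin{proof}
We use three abbreviations. A product $xy$ occurring inside a constraint stands for a new name $z$, with the constraint $xy=z$. The constraint ``$x$ commutes with $y$'' stands for $xy=z$ and $yx=z$, with a new name $z$. Finally, $x\approx y$ means that $\{x,y\}$ is both an $A$-comparison and a $B$-comparison.

For each unknown $\xi$ of $D$, we introduce names $a_\xi$, $b_\xi$, and $c_\xi$, and require that
\begin{equation}\label{E:unknown}
a_\xi\text{ commutes with }a,\qquad b_\xi\text{ commutes with }b,\qquad c_\xi\text{ commutes with }ab,\qquad a_\xi b_\xi\approx c_\xi .
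\end{equation}
We translate the equations of $D$ as follows:
\begin{itemize}
\item $\xi=1$ becomes $a_\xi\approx a$;
\item $\xi+\eta=\zeta$ becomes $a_\xi a_\eta\approx a_\zeta$;
\item $\xi\eta=\zeta$ becomes ``$w$ commutes with $ab_\eta$'' and $w\approx a_\xi b_\zeta$, where $w$ is a new name.
\end{itemize}
Next, for each name $x\ne e$ introduced so far, we add a name $x^\circ$, the $A$-comparison $\{x,x^\circ\}$, and the $B$-comparison $\{x^\circ,e\}$. This gives~(N3). Last, we add the constraints in (N1) and~(N2). The result is $\Sigma$.

To prove~(1), let each unknown of $D$ also denote its value in a solution. Put $\bar e=1$, $\bar a=\mathsf a$, $\bar b=\mathsf b$, and
\[
\bar a_\xi=\mathsf a^\xi,\qquad \bar b_\xi=\mathsf b^\xi,\qquad \bar c_\xi=(\mathsf{ab})^\xi,\qquad \bar w=(\mathsf a\mathsf b^\eta)^\xi,
\]
where $w$ is the name attached to an equation $\xi\eta=\zeta$. The names hidden in the abbreviations receive the values of their products, and $x^\circ$ receives $\mathsf a^{\alpha(\bar x)}$. Each required commutation is between an element and one of its powers. The comparisons hold by counting exponents; in particular, $\bar w$ has exponent sums $\xi$ and $\xi\eta=\zeta$.

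To prove~(2), note that $\bar e=1$ by~(N1). So $\beta(\bar a)=\alpha(\bar b)=0$ by~(N2), and $h(\bar a)$ and $h(\bar b)$ are independent. By \eqref{E:unknown} and Proposition~\ref{P:roots}(2), for each unknown $\xi$ there is an integer $\rho_\xi$ with
\[
h(\bar a_\xi)=\rho_\xi\,h(\bar a),\qquad h(\bar b_\xi)=\rho_\xi\,h(\bar b).
\]
These integers clearly satisfy the equations of the first two forms. For an equation $\xi\eta=\zeta$, we have $h(\bar w)=\rho_\xi h(\bar a)+\rho_\zeta h(\bar b)$. By Proposition~\ref{P:roots}(1), this vector and $h(\bar a)+\rho_\eta h(\bar b)$ are dependent. Hence $\rho_\zeta=\rho_\xi\rho_\eta$, and the $\rho_\xi$ solve $D$.
\end{proof}

\section{The Complex of a Curve System}\label{S:complex}

Let $\Sigma$ be a normalized curve system. We build a 2-complex $K(\Sigma)$.

\subsection{Vertices and edges}

Let $W$ be the union of the complete graphs on $\{1,2,3,4,5\}$ and on $\{1',2',3,4',5'\}$. They share the vertex $3$, so $W$ has nine vertices. Let $A$ be the cycle $123$, and $B$ the cycle $1'2'3$. We orient the edge $45$ from $4$ to $5$, the edge $4'5'$ from $4'$ to $5'$, and the other edges arbitrarily. Each edge of $W$ has a \emphdef{label}, which is a name of $\Sigma$: the label of $45$ is $a$, that of $4'5'$ is $b$, and all the other labels are $e$.

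The \emphdef{site} of an $A$-comparison is the vertex $1'$, and the site of a $B$-comparison is the vertex $1$. Deleting the site thus preserves the cycle concerned: $A\subseteq W-1'$ and $B\subseteq W-1$.

The vertices of $K(\Sigma)$ are those of $W$ and three new vertices $o_1,o_2,o_3$. Its edges are those of $W$ and the following ones:
\begin{itemize}
\item for each name $x$, edges $x_{12}$, $x_{23}$, and $x_{13}$, where $x_{ij}$ goes from $o_i$ to $o_j$;
\item for each vertex $p$ of $W$, an edge $s_p$ from $o_1$ to $p$, and an edge $r_p$ from $o_2$ to $p$;
\item for each edge $pq$ of $W$, oriented from $p$ to $q$, an edge $s_{pq}$ from $o_1$ to $q$;
\item for each comparison $\kappa$, an edge $r_\kappa$ from $o_2$ to the site of $\kappa$.
\end{itemize}

\subsection{Triangles}

We write $(f,g\mid k)$ for a triangle whose boundary is $f\cdot g\cdot k^{-1}$. The triangles of $K(\Sigma)$ are:
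\begin{itemize}
\item[(T1)] $(x_{12},y_{23}\mid z_{13})$, for each product $xy=z$;
\item[(T2)] $(x_{12},r_\kappa\mid s_p)$ and $(y_{12},r_\kappa\mid s_p)$, for each comparison $\kappa=\{x,y\}$ with site $p$;
\item[(T3)] $(e_{12},r_p\mid s_p)$, for each vertex $p$ of $W$;
\item[(T4)] $(s_p,pq\mid s_{pq})$, for each edge $pq$ of $W$;
\item[(T5)] $(m_{12},r_q\mid s_{pq})$, for each edge $pq$ of $W$, where $m$ is its label.
\end{itemize}
All of them contain $o_1$. Every edge outside $W$ is incident to $o_1$ or to $o_2$, which makes the obstacles easy to describe. The obstacle of a triangle (T1) is $W$. The obstacle of a triangle (T2) or (T3) is $W-p$ together with the isolated vertex $o_3$. That of a triangle (T5) is $W-q$ together with $o_3$. The obstacle of a triangle (T4) contains $W-\{p,q\}$, and also edges incident to $o_2$. As noted in Section~\ref{S:prelim}, the isolated vertex $o_3$ has no effect on contractibility, and we ignore it.

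\begin{Lemma}\label{L:simply}
The complex $K(\Sigma)$ is simply connected.
\end{Lemma}
\begin{proof}
The edges $e_{12}$, $e_{23}$, and $s_p$ form a spanning tree. We contract it, and view the other edges as generators of the fundamental group. The triangles (T2) give $x_{12}=y_{12}$ for each comparison $\{x,y\}$. By~(N3), all the $x_{12}$ are therefore trivial. By~(N1) and~(T1), so are all the $x_{13}$, and then all the $x_{23}$. The triangles (T2) and (T3) now kill the edges $r_\kappa$ and $r_p$. Then the triangles (T5) kill the $s_{pq}$, and the triangles (T4) kill the edges of $W$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $G$ be the 1-skeleton of $K(\Sigma)$.

\begin{Lemma}\label{L:sound}
Consider an admissible embedding of $G$, and let $O=A\cup B$. Then $\Sigma$ has a solution in $(\pi,\alpha,\beta)$ in which $\alpha(\bar a)$ and $\beta(\bar b)$ are odd.
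\end{Lemma}
\begin{proof}
Take $o_1$ as the basepoint of $\pi=\pi_1(\R^3\setminus O)$, and put $t=e_{12}$ and $t'=e_{23}$. For each name $x$, let $\bar x$ be the class of the loop $x_{12}\cdot t^{-1}$.

The obstacle of a triangle (T1) contains $O$. The products $xe=x$ and $ex=x$ thus give, in $\R^3\setminus O$,
\[
x_{13}\simeq x_{12}\cdot t'\simeq\bar x\cdot t\cdot t',\qquad
x_{23}\simeq t^{-1}\cdot x_{13}\simeq t^{-1}\cdot\bar x\cdot t\cdot t' .
\]
For any product $xy=z$, we substitute these expressions in $x_{12}\cdot y_{23}\simeq z_{13}$, and obtain $\bar x\bar y=\bar z$.

For an $A$-comparison $\{x,y\}$, the two triangles (T2) give $x_{12}\simeq y_{12}$ in the complement of $W-1'$, and hence in the complement of $A$. So $\alpha(\bar x)=\alpha(\bar y)$. The case of a $B$-comparison is symmetric. We therefore have a solution.

The complete graph on $\{1,\dots,5\}$ and the edges $s_1,\dots,s_5$ form a copy of $K_6$. Each of its ten pairs of disjoint cycles consists of the cycle $s_p\cdot pq\cdot s_q^{-1}$, for an edge $pq$, and of the cycle $\Delta$ through the three remaining vertices of $\{1,\dots,5\}$. Let $m$ be the label of $pq$. The triangles (T4) and (T5) of $pq$, and the triangle (T3) of $q$, all have $\Delta$ in their obstacles. So, in $\R^3\setminus\Delta$,
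\[
s_p\cdot pq\cdot s_q^{-1}\;\simeq\; s_{pq}\cdot s_q^{-1}\;\simeq\;(m_{12}\cdot r_q)\cdot(t\cdot r_q)^{-1}\;\simeq\; m_{12}\cdot t^{-1}.
\]
For the nine edges with label $e$, this loop is contractible, and the linking number of the pair is zero. For the edge $45$, we have $\Delta=A$, and the linking number is $\pm\alpha(\bar a)$. By Theorem~\ref{T:K6}, it is odd. The other complete graph shows in the same way that $\beta(\bar b)$ is odd.
\end{proof}

\begin{Lemma}\label{L:complete}
If $\Sigma$ has a free solution, then $G$ has an admissible embedding.
\end{Lemma}
\begin{proof}
Let $P$ be a horizontal plane in $\R^3$, and $U$ the open half-space above it. We place the edges in four steps. Each new edge is put in general position with respect to the previous ones, so the result is an embedding.

\emph{Step 1: the graph $W$.} The complete graph on $\{1,\dots,5\}$ minus the edge $45$ is planar. We draw it in $P$ with outer face $135$. The two faces incident to the edge $12$ are $124$ and $125$. The edge $45$ starts from $4$, runs in the face $124$, dips below $P$ to pass under the edge $12$, and runs in the face $125$ to reach $5$. We draw the second complete graph in the same way, so that the two drawings lie outside each other and touch at the vertex $3$. Then $W$ is disjoint from $U$.

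\emph{Step 2: the edges in $U$.} We place $o_1,o_2,o_3$ and the edges $t=e_{12}$ and $t'=e_{23}$ in $U$. We place $s_p$ and $r_p$ in $U\cup\{p\}$. This set is contractible and disjoint from $W-p$, so the condition for the triangles (T3) holds.

Let $\mu_a$ be a loop at $o_1$ that stays in $U$, except that it goes down through the face $124$, passes just under the edge $12$ away from the edge $45$, and comes up through the face $125$. It avoids $W$. It is contractible in the complement of $W-1$, because the edge $12$ is absent there. Define $\mu_b$ similarly, using the edge $1'2'$; it is contractible in the complement of $W-1'$.

\emph{Step 3: the edges that depend on the solution.} For a name $x$, let $\mu_x$ be the loop obtained from the word $\bar x$ by substituting $\mu_a$ for $\mathsf a$ and $\mu_b$ for $\mathsf b$. We choose the edges of $x$ in $\R^3\setminus W$ so that, in this space,
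\[
x_{12}\simeq\mu_x\cdot t,\qquad x_{23}\simeq t^{-1}\cdot\mu_x\cdot t\cdot t',\qquad x_{13}\simeq\mu_x\cdot t\cdot t'.
\]
Since $\bar e=1$, this is consistent with the choice of $e_{12}$ and $e_{23}$. For a product $xy=z$, we have $\mu_x\cdot\mu_y\simeq\mu_z$, so the condition for the triangles (T1) holds.

Let $\kappa=\{x,y\}$ be a comparison with site $p$. We take for $r_\kappa$ a small perturbation of the path $x_{12}^{-1}\cdot s_p$. This settles the first triangle (T2) of $\kappa$. For the second one, it suffices that $\mu_x\simeq\mu_y$ in the complement of $W-p$. If $\kappa$ is an $A$-comparison, then $p=1'$, and $\mu_b$ is contractible there. So both loops are homotopic to the power of $\mu_a$ with exponent $\alpha(\bar x)=\alpha(\bar y)$. The case of a $B$-comparison is symmetric.

\emph{Step 4: the edges $s_{pq}$.} These edges are incident to $o_1$, so they belong to no obstacle, and all the obstacles have already been placed. The arc $s_p\cup pq$ is disjoint from the obstacle of the triangle (T4) of $pq$. It therefore has a ball neighborhood that misses this obstacle. We route $s_{pq}$ inside this ball, close to $s_p$ and then slightly above $pq$. The condition for (T4) holds.

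If $pq$ has label $e$, then $s_{pq}$ and $t\cdot r_q$ both lie in $U\cup\{q\}$, so the condition for (T5) holds. The edge $s_{45}$ lies in $U\cup\{5\}$, except where it follows the edge $45$ under the edge $12$. In the complement of $W-5$, the edge $45$ is absent, and we can slide this underpass along the edge $12$ to that of $\mu_a$. Hence, in this complement,
\[
s_{45}\simeq\mu_a\cdot t\cdot r_5\simeq a_{12}\cdot r_5,
\]
which is the condition for (T5). The edge $s_{4'5'}$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Given a Diophantine system $D$, we compute the curve system $\Sigma$ of Proposition~\ref{P:arith}, and then the complex $K(\Sigma)$. It has twelve vertices, all its triangles contain $o_1$, and it is simply connected by Lemma~\ref{L:simply}.

If $D$ has a solution, then $\Sigma$ has a free solution by Proposition~\ref{P:arith}(1). Lemmas~\ref{L:complete} and~\ref{L:admissible} then show that $K(\Sigma)$ almost embeds in $\R^3$.

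Conversely, assume that $K(\Sigma)$ almost embeds. By Lemmas~\ref{L:admissible} and~\ref{L:sound}, $\Sigma$ has a solution in the group of a graph complement, with $\alpha(\bar a)$ and $\beta(\bar b)$ odd, and hence non-zero. By Proposition~\ref{P:arith}(2), $D$ has a solution.

An algorithm for \AlmostEmbed{} on these complexes would thus contradict Theorem~\ref{T:H10}.
\end{proof}

\section{Extensions}\label{S:ext}

\subsection{Other classes of complexes}

Almost embeddings are defined in the same way for complexes whose faces are polygons, each attached along a cycle without repeated vertices.

\begin{Theorem}\label{T:polygons}
Almost embeddability in $\R^3$ is undecidable for complexes whose 1-skeleton is a simple graph and whose faces have at most six sides.
\end{Theorem}
\begin{proof}
Subdivide each edge of $K(\Sigma)$ once. The graph becomes simple and the triangles become hexagons, all containing $o_1$. Lemma~\ref{L:admissible} applies to the new complex, with the same proof. The new obstacle of a face is the old one, together with some isolated vertices and some pendant edges. These do not change the fundamental group of the complement. So the two complexes have the same admissible embeddings.
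\end{proof}

\begin{Theorem}\label{T:list}
No algorithm decides, given a 2-dimensional simplicial complex and a list of pairs of disjoint simplices, whether some continuous map to $\R^3$ gives disjoint images to each listed pair.
\end{Theorem}
\begin{proof}
The barycentric subdivision of $K(\Sigma)$ is a simplicial complex. List the pairs of its simplices that lie in two disjoint cells of $K(\Sigma)$. The maps asked for are then exactly the almost embeddings of $K(\Sigma)$.
\end{proof}

\subsection{Other targets}

The next statement is the only one in this article that relies on geometrization.

\begin{Theorem}\label{T:target}
For each closed connected 3-manifold $M$, it is undecidable whether a 2-complex almost embeds in $M$.
\end{Theorem}
\begin{proof}
We show that $K(\Sigma)$ almost embeds in $M$ if and only if it almost embeds in $\R^3$. The ``if'' direction is clear. Since $K(\Sigma)$ is simply connected, an almost embedding in $M$ lifts to an almost embedding in the universal cover $\widetilde M$.

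The universal cover of a closed orientable prime 3-manifold is $S^3$, $\R^3$, or $S^2\times\R$; see \cite{AFW}. Apply the prime decomposition to $M$, or to its orientable double cover. We find that every compact subset of $\widetilde M$ lies in a finite connected sum, along a tree, of punctured copies of these three spaces. It therefore embeds in $S^3$. We obtain an almost embedding of $K(\Sigma)$ in $S^3$. A close PL approximation of it misses a point, and is an almost embedding in $\R^3$.
\end{proof}

\subsection{The size of almost embeddings}

If $K$ almost embeds in $\R^3$, then, by approximation, it has an almost embedding that is linear on each simplex of its $k$-th barycentric subdivision, for some $k\geq1$. Let $k(K)$ be the least such $k$.

\begin{Theorem}\label{T:size}
No computable function of the number of cells of $K$ bounds $k(K)$ for all almost embeddable 2-complexes $K$.
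\end{Theorem}
\begin{proof}
For given $K$ and $k$, the existence of such a map is a first-order statement about the real coordinates of the vertices of the subdivision. It is decidable by Tarski's theorem. A computable bound on $k(K)$ would therefore solve \AlmostEmbed.
\end{proof}

\end{document}
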